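\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}

\title{The $cd$-index of semi-Eulerian simplicial posets with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juhnke, Samper and Venturello proved that connected semi-Eulerian Buchsbaum simplicial posets have a non-negative $cd$-index. We extend this to normal semi-Eulerian simplicial posets with singularities of dimension at most $3$, and show that $3$ is best possible. In the Eulerian case the singularities may have up to one third of the dimension of the poset, but they cannot be arbitrary. In contrast, the barycentric subdivision of every normal Eulerian simplicial poset has a non-negative $\gamma$-vector.
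\end{abstract}

\section{Introduction}

The $cd$-index, introduced by Fine and by Bayer and Klapper \cite{BK}, records the flag $f$-vector of an Eulerian poset without redundancy, as a polynomial in two non-commuting variables. Its coefficients can be negative, and Bayer \cite{Bayer} asked for the broadest natural class of posets for which they are not. Stanley \cite{St94} proved non-negativity for polytopes and for Gorenstein* simplicial posets, and Karu \cite{Karu} proved it for all Gorenstein* posets. All of these are homology spheres.

Novik \cite{Novik} passed from spheres to manifolds, and showed that many coefficients are non-negative for odd-dimensional simplicial manifolds. Juhnke, Samper and Venturello \cite{JSV}, following Swartz \cite{Swartz}, defined a $cd$-index $\Phi_P$ for every semi-Eulerian poset $P$. Their main theorem says that $\Phi_P$ is non-negative if $P$ is simplicial, connected and Buchsbaum. Its proof rests on the Novik--Swartz inequalities \cite{NS}. In another direction, Caster, Guyer and Samper \cite{CGS} obtained non-negativity for posets with a suitable recursive partition; see also \cite{GW}.

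The Buchsbaum condition forbids singularities. Our purpose is to find out how large the singularities can be before non-negativity is lost. Call a non-empty face \emph{singular} if its link is not Cohen--Macaulay over a fixed field. Let $s(P)$ be the largest dimension of a singular face, with $s(P)=-1$ if there is none. A simplicial poset is \emph{normal} if all its links of positive dimension, including the poset itself, are connected. The theorem of \cite{JSV} is the case $s(P)=-1$ of the following result.

\begin{thmx}[Theorems \ref{thm:semi} and \ref{thm:neg1}]\label{A}
Let $P$ be a normal semi-Eulerian simplicial poset with $s(P)\le 3$. Then all coefficients of $\Phi_P$ are non-negative. In every sufficiently large even dimension there is a normal semi-Eulerian simplicial poset with $s(P)=4$ whose $cd$-index has a negative coefficient.
\end{thmx}

Normality cannot be omitted, even if there is only one singular vertex (Example \ref{ex:normal}). The counterexamples in Theorem \ref{A} have a very large Euler characteristic. If $P$ is Eulerian, as it always is in odd dimension, much larger singularities are allowed.

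\begin{thmx}[Theorems \ref{thm:euler} and \ref{thm:neg2}]\label{B}
Let $P$ be a normal Eulerian simplicial poset with $s(P)\le\frac13\dim P$. Then all coefficients of $\Phi_P$ are non-negative. In every sufficiently large odd dimension there is a normal Eulerian simplicial poset whose $cd$-index has a negative coefficient.
\end{thmx}

We do not determine the best constant in place of $\frac13$. Also, our counterexamples are simplicial posets and not simplicial complexes.

The $\gamma$-numbers of the order complex $\Delta(\overline P)$ are positive combinations of $cd$-coefficients \cite{Gal}. They are known to be non-negative when $P$ has a non-negative symmetric $h$-vector \cite{BW,NPT}, and for connected Eulerian Buchsbaum simplicial posets \cite{JSV}. For this consequence no bound on the singularities is needed.

\begin{thmx}[Theorem \ref{thm:gamma}]\label{C}
Let $P$ be a normal Eulerian simplicial poset. Then $\gamma_i(\Delta(\overline P))\ge0$ for all $i$. In particular, if $\dim P$ is odd, then $\Delta(\overline P)$ satisfies the Charney--Davis inequality \cite{CD}.
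\end{thmx}

In Section \ref{sec:functional} we encode the face numbers of $P$ in a linear functional on polynomials in one variable. Both the $cd$-coefficients and the sums of $h$-numbers of links are values of this functional. After some estimates in Section \ref{sec:boolean}, we compare these values in Sections \ref{sec:euler} and \ref{sec:semi}. The counterexamples are constructed in Section \ref{sec:negative}.

\section{Preliminaries}

We begin by fixing terminology. Throughout, $P$ is a finite graded poset of rank $n+1$ with $\hat0$ and $\hat1$, and $\overline P=P\setminus\{\hat0,\hat1\}$. It is \emph{Eulerian} if every interval with more than one element has equally many elements of even and of odd rank. It is \emph{semi-Eulerian} if this holds except possibly for $[\hat0,\hat1]$. For even $n$ the two notions agree.

The poset $P$ is \emph{simplicial} if $[\hat0,\sigma]$ is Boolean for every $\sigma\ne\hat1$. Such a $\sigma$ is a \emph{face} of dimension $\rk\sigma-1$, its \emph{link} is $\lk\sigma=[\sigma,\hat1]$, and $\dim P=n-1$. Topological terms refer to the order complex of the proper part. We write $f_{i-1}$ for the number of faces of rank $i$, and set
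\[
\chi(P)=\sum_{i\ge0}(-1)^if_i,\qquad h_l(P)=\sum_{i=0}^l(-1)^{l-i}\binom{n-i}{l-i}f_{i-1}.
\]
If $P$ is Eulerian, then $h_n=h_0$. If $P$ is Cohen--Macaulay, then all $h_l$ are non-negative \cite{St91}. We also need the following standard fact.

\begin{lemma}\label{lem:h2}
If $P$ is a normal simplicial poset, then $h_l(P)\ge0$ for $l\le\min\{2,n\}$.
\end{lemma}
\begin{proof}
Clearly $h_0=1$ and $h_1=f_0-n\ge0$. By normality the facets can be ordered so that each one after the first shares a ridge with an earlier one. Each step adds at most one vertex, and a new vertex comes with $n-1$ new edges. Thus $f_1\ge\binom n2+(n-1)(f_0-n)$, which says that $h_2\ge0$.
\end{proof}

For $S\subseteq[n]$ let $f_S$ count the chains in $\overline P$ with rank set $S$. Put $\Psi_P=\sum_Sf_Se_S$, where $e_S$ is the product of $n$ non-commuting factors whose $i$-th factor is $b$ if $i\in S$ and $a-b$ otherwise. If $P$ is semi-Eulerian and $\chi(\mathbb S^{n-1})-\chi(P)$ is added to $f_{\{n\}}$, this sum becomes a polynomial $\Phi_P$ in $c=a+b$ and $d=ab+ba$ \cite[Section 3]{JSV}. This is the \emph{$cd$-index}. It has integer coefficients, and the coefficient of $c^n$ is $1$.

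A \emph{word} is a monomial $w$ in $c$ and $d$. Its degree is $|w|$, where $|c|=1$ and $|d|=2$, and its coefficient in $\Phi_P$ is $[w]\Phi_P$. We write $B(w)$ for its coefficient in the $cd$-index of the Boolean lattice of rank $|w|+1$. The next identity is an instance of the coproduct of Ehrenborg and Readdy \cite{ER}.

\begin{lemma}\label{lem:coproduct}
Let $P$ be semi-Eulerian and simplicial, let $1\le k\le n-1$, and let $|w|=n-k-1$. Then
\[
[wdc^{k-1}]\Phi_P+[w'dc^k]\Phi_P+2[wc^{k+1}]\Phi_P=B(w)f_{n-k-1},
\]
where the second term occurs only if $w=w'c$.
\end{lemma}
\begin{proof}
Consider the linear map replacing the letter in position $n-k$ of an $ab$-monomial by $\otimes$. It kills $e_S$ if $n-k\notin S$, in particular for $S=\{n\}$. So it sends $\Phi_P$ to $\sum_{\rk\sigma=n-k}\Phi_{[\hat0,\sigma]}\otimes\Phi_{[\sigma,\hat1]}$. In a word, it replaces a letter $c$ in that position by $2(1\otimes1)$, and a letter $d$ starting or ending there by $1\otimes c$ or $c\otimes1$, respectively. Now take the coefficient of $w\otimes c^k$.
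\end{proof}

\section{The $cd$-index via a linear functional}\label{sec:functional}

In this section we translate the problem into one about polynomials in a variable $u$. We write $v=1-u$. A \emph{functional} is a linear map $L\colon\mathbb R[u]_{\le n}\to\mathbb R$, and its \emph{moments} are $m_k=L(u^k)$. To a simplicial poset $P$ we attach the functional $L_P$ with moments
\[
m_k=f_{n-k-1}\Big/\binom nk.
\]
A face of rank $n-k$ contains $\binom{n-k}{r}$ faces of rank $r$. Hence, for $r=n-i-l\ge0$,
\begin{equation}\label{eq:links}
\sum_{\rk\sigma=r}h_l(\lk\sigma)=\sum_{k=i}^{i+l}(-1)^{k-i}\binom ki\binom{n-k}{r}\binom nkm_k=\frac{n!}{i!\,l!\,r!}\,L_P(u^iv^l).
\end{equation}
The sums on the left were studied by Hersh and Novik \cite{HN} for $r=1$, and by Swartz \cite{Swartz} in general.

\begin{definition}
A functional $L$ is \emph{symmetric} if $L(u^k)=L(v^k)$ for all $k\le n$. It is \emph{admissible} if this holds for $k\le n-1$, and $L(u^iv^l)\ge0$ whenever $l\le2$ and $i+l\le n$. It is \emph{$D$-positive}, where $D\le n$, if $L(u^iv^l)\ge0$ whenever $i+l\le D$.
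\end{definition}

An admissible functional has non-negative, non-increasing and convex moments. It is automatically $\min\{5,n-1\}$-positive. Applying \eqref{eq:links} and Lemma \ref{lem:h2} gives the following.

\begin{lemma}\label{lem:LP}
If $P$ is a normal semi-Eulerian simplicial poset, then $L_P$ is admissible and $(n-2-s(P))$-positive. If $P$ is also Eulerian, then $L_P$ is symmetric.
\end{lemma}

Next we attach to each word $w$ a polynomial $F_w$ of degree at most $|w|$. The empty word gets the polynomial $1$, and
\begin{equation}\label{eq:F}
F_{wc}(u)=\int_0^uF_w(t)\,dt,\qquad F_{wd}(u)=F_{wc^2}(1)-F_{wc^2}(u)-F_{wc^2}(v).
\end{equation}
This is a generating function form of Novik's recursions \cite[Remark 4.3]{Novik} for Stanley's shelling components, which are also central in \cite{JSV}.

Call a word a \emph{stem} if it is empty or ends in $d$. The polynomial $F_{wd}$ vanishes at $0$ and $1$, and has second derivative $-F_w(u)-F_w(v)$. By induction, every $F_w$ is positive on $(0,1)$. Moreover, for a stem $x$ the polynomial $F_x$ is concave on $[0,1]$ and satisfies $F_x(u)=F_x(v)$. Put $\av w=\int_0^1F_w\,du$. Then
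\begin{equation}\label{eq:av}
\av{wc^i}=\frac1{i!}\int_0^1F_w\,v^i\,du,\qquad \av{wd}=\av{wc}-2\av{wc^2}=\int_0^1F_w\,uv\,du.
\end{equation}
The following notation will be used until the end of Section \ref{sec:semi}. Given a functional $L$ and a stem $x$ with $N=n-|x|\ge2$, put
\[
z=L(F_{xc^N}),\qquad y_j=L(F_{xc^{N-2-j}dc^j})\quad(0\le j\le N-2),\qquad \tau_k=\frac{\av{xc^{N-1-k}}}{k!}\quad(0\le k\le N-1),
\]
and $y_{-1}=y_{N-1}=0$.

\begin{lemma}\label{lem:rec}
For $1\le k\le N-1$, and also for $k=0$ if $L$ is symmetric,
\begin{equation}\label{eq:rec}
y_{k-1}+y_k+2z=\tau_km_k.
\end{equation}
\end{lemma}
\begin{proof}
The case $k=0$ follows from \eqref{eq:F}. For $k\ge1$ put $w=xc^{N-1-k}$. We claim that $F_{wd}+F_{w'dc}+2F_{wc^2}=\av w u$, where the second term occurs only if $w=w'c$. Both sides vanish at $0$, and the derivative of the left side is $F_{wc}(u)+F_{wc}(v)+F_{w'd}(u)$. This equals $\av w$ by \eqref{eq:F} if $w=w'c$, and by the symmetry of $F_w$ if $w$ is a stem. Integrate $k-1$ times and apply $L$.
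\end{proof}

\begin{proposition}\label{prop:coef}
If $P$ is semi-Eulerian and simplicial, then $[w]\Phi_P=n!\,L_P(F_w)$ for every word $w$ of degree $n$. In particular, $B(w)=(|w|+1)!\,\av w$.
\end{proposition}
\begin{proof}
The Boolean lattice has moments $(n+1)/(k+1)$, so the first statement implies the second in the same degree. By induction on $n$, the right side of \eqref{eq:rec} multiplied by $n!$ is therefore the right side in Lemma \ref{lem:coproduct}. Hence the numbers $[w]\Phi_P$ and $n!\,L_P(F_w)$ satisfy the same relations, and they agree for $w=c^n$. The relations determine $y_{N-2},\dots,y_0$ from $z$, so we conclude by induction on the number of letters $d$.
\end{proof}

We have $F_{c^n}=u^n/n!$, $F_d=uv$, $F_{cd}=uv/2$ and $F_{dc}=u^3/6+u^2v/2$. So all our non-negativity statements are immediate for $n\le3$, and we assume $n\ge4$ from now on.

\section{Estimates for the Boolean lattice}\label{sec:boolean}

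Here we collect the inequalities for the numbers $\av w$ that will be needed. They all come from the symmetry and concavity of $F_x$. Fix a stem $x$, and put $\mu_i=i!\,\av{xc^i}=\int_0^1F_xv^i\,du=\int_0^1F_xu^i\,du$.

\begin{lemma}\label{lem:mu}
The sequence $(i+1)\mu_i$ is non-increasing and the sequence $(i+1)(i+2)\mu_i$ is non-decreasing. Moreover, $\mu_1=\mu_0/2$ and $18\mu_2\ge5\mu_0$.
\end{lemma}
\begin{proof}
Integration by parts gives
\[
(i+1)\mu_i-(i+2)\mu_{i+1}=-\int_0^1F_x'\,u^{i+1}v\,du=-\int_{1/2}^1F_x'\,uv(u^i-v^i)\,du\ge0.
\]
The function $F_x/u$ is non-increasing, and $(i+1)(i+2)\mu_i$ is its mean for the density $(i+1)(i+2)uv^i$. These distributions decrease stochastically with $i$, which gives the second claim. Symmetry yields $\mu_1=\mu_0/2$ and $\mu_3=\frac32\mu_2-\frac14\mu_0$. So $20\mu_3\ge12\mu_2$ is the last claim.
\end{proof}

\begin{lemma}\label{lem:words}
Let $w=xc^\rho$. Then $\av{wc}\ge(\rho+3)\av{wc^2}$ and $\av{wd}\ge\frac{\rho+1}{\rho+3}\av{wc}$. If $\rho\le1$, then $\av{wd}\ge\av w/6$. Consequently, for every word $w$,
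\begin{equation}\label{eq:words}
\av{wc}\ge12\av{wc^3}\qquad\text{and}\qquad\min\{\av w/4,\ \av{wc}\}\le\tfrac53\av{wd}.
\end{equation}
\end{lemma}
\begin{proof}
The first two inequalities follow from Lemma \ref{lem:mu} and \eqref{eq:av}. If $\rho=0$, then $\av w=2\av{wc}\le6\av{wd}$. If $\rho=1$, then $F_w(u)+F_w(v)$ is constant, so $\av{wd}=\av w/6$. For \eqref{eq:words}, apply the first inequality twice, and distinguish $\rho\le1$ from $\rho\ge2$.
\end{proof}

By Lemma \ref{lem:mu}, $\tau_k/\binom Nk$ is non-decreasing in $k$ and $\tau_k/\binom{N+1}k$ is non-increasing. That is,
\begin{equation}\label{eq:ratio}
\frac{N-k}{k+1}\le\frac{\tau_{k+1}}{\tau_k}\le\frac{N+1-k}{k+1}.
\end{equation}
In particular, $(\tau_k)$ is log-concave, and $\tau_k\ge\tau_{N-1}$ for $2\le k\le N-1$.

We also need iterated alternating sums of the $\tau_k$. Writing $v+X=v(1+X)+uX$, we get
\[
\tau(X):=\sum_k\tau_kX^k=\int_0^1F_x\,\frac{(v+X)^{N-1}}{(N-1)!}\,du=\sum_{i=0}^{N-1}\omega_iX^i(1+X)^{N-1-i},
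\qquad\omega_i=\int_0^1\frac{F_x\,u^iv^{N-1-i}}{i!\,(N-1-i)!}\,du.
\]
Let $\theta_k^{(r)}$ be the coefficient of $X^k$ in the power series $\tau(X)/(1+X)^r$, and let $\theta_k=\theta_k^{(1)}$. Then
\begin{equation}\label{eq:theta}
\theta_k^{(r)}=\sum_{i=0}^k\omega_i\binom{N-1-r-i}{k-i}\ge0\qquad\text{if }k+r\le N-1.
\end{equation}
Also $\theta_{N-1}=\omega_{N-1}=\omega_0=\tau_0$, and this is at most $\theta_j$ for every $j\le N-2$.

\begin{lemma}\label{lem:theta}
Let $j\le k\le N-2$. Then $\theta_j\ge\theta_k$ if $j+k\ge N$, or if $x$ is empty and $j+k\ge N-1$.
\end{lemma}
\begin{proof}
If $x$ is empty, then $\theta_k=\binom{N-1}k/N!$. In general, $(N+1)!\,\omega_i/(i+1)$ is the mean of $F_x/u$ for the density proportional to $u^{i+1}v^{N-1-i}$, so it is non-increasing in $i$. By \eqref{eq:theta}, $\theta_k/\binom Nk$ is the expected value of $\omega_i/(i+1)$, where $i+2$ is the second smallest element of a random $(N-k)$-subset of $[N]$. Hence $\theta_k/\binom Nk$ is non-increasing in $k$, and the claim follows.
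\end{proof}

\section{Non-negativity for Eulerian posets}\label{sec:euler}

We now prove the positive part of Theorem \ref{B}, and Theorem \ref{C}. We argue by induction on the number of letters $d$, with the following hypothesis on $L$ and the stem $x$.
\begin{itemize}
\item[(H)] $L(F_w)\ge0$ for all words $w$ of degree $n$ that end in $c^2$ and have at most as many letters $d$ as $x$.
\end{itemize}
Suppose that (H) holds, $N\ge4$ and $x=wd$. Write $w=x'c^\rho$ with $x'$ a stem. The number $z$ occurs in the relations \eqref{eq:rec} for $x'$ with $k=N+1$ and with $k=N$. All other terms on their left sides are non-negative by (H). Thus
\begin{equation}\label{eq:z}
0\le z\le\min\Big\{\frac{\av w\,m_{N+1}}{(N+1)!},\ \frac{\av{wc}\,m_N}{N!}\Big\}.
\end{equation}

We start with words ending in $d$. Put $q_0=0$ and $q_k=m_1-m_k$ for $k\ge1$.

\begin{proposition}\label{prop:d}
Let $L$ be symmetric, with $L(u^iv^l)\ge0$ whenever $l\le2$ and $i+l\le n-1$. If $0\le2q_n\le nq_{n-1}$, then $L(F_{wd})\ge0$ for all $w$ of degree $n-2$. This applies to every symmetric admissible functional.
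\end{proposition}
\begin{proof}
The sequence $q_1,\dots,q_{n-1}$ is non-decreasing and concave. Since $L(uv)=2L(u^2v)$, we have $q_3=\frac32q_2$. So $0,\frac12q_2,q_2,q_3,\dots,q_{n-1}$ is concave, and $q_k/k$ is non-increasing for $2\le k\le n-1$. If $L$ is admissible, all this extends to $k=n$, which proves the last sentence.

The functional $\widetilde L(p)=m_1(p(0)+p(1))-L(p)$ is symmetric and has moments $q_k$. By \eqref{eq:F}, $L(F_{wd})=2\widetilde L(F_{wc^2})$. So we must show that $\widetilde L$ is non-negative on all words ending in $c^2$. For $c^n$ this says $q_n\ge0$. Now assume (H) for $\widetilde L$ and a stem $x$ with $N\ge4$, and let $z$ and $y_j$ refer to $\widetilde L$.

As $q_0=q_1=0$, relation \eqref{eq:rec} gives $y_1=0$. With $e_k=\tau_kq_k-2z$, it follows that
\[
y_j=e_j-e_{j-1}+\dots\pm e_2=e_{j+1}-e_{j+2}+\dots\pm e_{N-1}\qquad(2\le j\le N-2).
\]
The sequence $(\tau_kq_k)_{k\ge2}$ is either zero, or positive and log-concave. So $e_2,\dots,e_{N-1}$ is unimodal. If $e_2$ and $e_{N-1}$ are non-negative, then one of the two alternating sums has non-negative, non-increasing terms, and $y_j\ge0$. It remains to check these two signs.

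\medskip\noindent{\sf Case 1:} $x$ is empty. Then $n!\,\tau_k=\binom nk$ and $n!\,z=q_n$, and we have $\binom n2q_2\ge nq_{n-1}\ge2q_n$.

\medskip\noindent{\sf Case 2:} $x=wd$ and $N\ge5$. Put $\kappa=q_{N-1}/\big((N-1)\,(N-1)!\big)$. Since $N+1\le n-1$, the inequalities \eqref{eq:z} and \eqref{eq:words} give $2z\le\frac{10}3\kappa\mu_0$. On the other hand, $\tau_{N-1}q_{N-1}=(N-1)\kappa\mu_0$, and by Lemma \ref{lem:mu}
\[
\tau_2q_2\ge(N-1)(N-2)\kappa\mu_{N-3}\ge12\kappa\mu_2\ge\tfrac{10}3\kappa\mu_0.
\]

\noindent{\sf Case 3:} $x=wd$ and $N=4$. Here $e_2=e_3$. Write $w=x'c^\rho$ with $x'$ a stem, and apply the first alternating sum to $x'$ with $j=4$. Dropping the term $-2\widetilde L(F_{wc^6})\le0$, we get
\[
z\le\frac{\av{wc}q_4}{24}-\frac{\av{wc^2}q_3}6+\frac{\av{wc^3}q_2}2
\le q_2\Big(\frac{\av{wc}}{12}-\frac{\av{wc^2}}4+\frac{\av{wc}}{24}\Big)=\frac{q_2\mu_0}8=\frac{\tau_2q_2}2.
\]
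Here we used $q_4\le2q_2$, $q_3=\frac32q_2$, \eqref{eq:words} and \eqref{eq:av}.
\end{proof}

Words ending in $dc$ are simpler. Since $F_{wdc}(u)+F_{wdc}(v)=\av{wd}$, every symmetric functional satisfies
\begin{equation}\label{eq:dc}
L(F_{wdc})=\av{wd}\,m_1.
\end{equation}
The singularities matter only for the remaining words. For these we solve \eqref{eq:rec} starting from either end.

\begin{lemma}\label{lem:main}
Let $L$ be admissible and $D$-positive. Assume {\rm(H)}, and let $2\le j\le N-2$. Then $y_j\ge0$ in each of the following cases:
\begin{itemize}
\item[(1)] $j+D\ge N$, or $x$ is empty and $j+D\ge N-1$;
\item[(2)] $L$ is symmetric and $2j\le D+1$.
\end{itemize}
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{eq:last}
y_{N-2}=\tau_{N-1}m_{N-1}-2z\ge0.
\end{equation}
For empty $x$ this says $nm_{n-1}\ge2m_n$. Otherwise \eqref{eq:z} and \eqref{eq:words} give $2z\le\frac{10}{3N}\tau_{N-1}m_{N-1}$, and $N\ge4$.

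Let $R(u)=\sum_{k\le j}(-1)^{j-k}\tau_ku^k$. We regard $R/v^r$ as a power series in $u$, so that division by $v$ forms partial sums. For $k\le j$ we have $[u^k]R/v^r=(-1)^{j-k}\theta_k^{(r)}$. Induction on $r$, using \eqref{eq:theta}, shows that for $1\le r\le N-1-j$
\begin{equation}\label{eq:R}
[u^k]R/v^r\ge\theta_j^{(r)}\quad(k\ge j),\qquad\qquad[u^k]R/v^r\ge\theta_j\quad(k>j).
\end{equation}
We also use the following expansion, valid for $\deg Y\le n$ and $0\le D\le n$:
\begin{equation}\label{eq:expand}
Y=\sum_{l=1}^D\Big([u^{D-l}]\frac Y{v^{l+1}}\Big)u^{D-l}v^l+\sum_{k=D}^{n-1}\Big([u^k]\frac Yv\Big)u^kv+Y(1)\,u^n.
\end{equation}
To obtain it, multiply each monomial $u^k$ with $k\le D$ by $(u+v)^{D-k}$, and then sum by parts in the remaining pure powers of $u$.

\medskip\noindent(1) Replacing $D$ by $\min\{D,N-2\}$ preserves the hypothesis, so let $D\le N-2$. Choose $k_0\in\{N-2,N-1\}$ with $k_0-j$ even, and put $Y=\sum_{k=j+1}^{k_0}(-1)^{k-j-1}\tau_ku^k$. By \eqref{eq:rec} and \eqref{eq:last}, $y_j=L(Y)+y_{k_0}\ge L(Y)$. It suffices to show that all coefficients in \eqref{eq:expand} are non-negative. Note that $Y\equiv R-(-1)^j\tau(-u)$ modulo $u^{k_0+1}$.

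The coefficient of $u^{D-l}v^l$ is zero if $D-l\le j$. Otherwise it is at least $\theta_j-\theta_{D-l}^{(l+1)}$ by \eqref{eq:R}. By \eqref{eq:theta} and Lemma \ref{lem:theta},
\[
\theta_{D-l}^{(l+1)}=\sum_{i\le D-l}\omega_i\binom{N-2-l-i}{N-2-D}\le\theta_D\le\theta_j.
\]
Now let $k\ge D$. The number $[u^k]Y/v$ is zero for $k\le j$, is at least $\theta_j-\theta_k\ge0$ for $j<k\le k_0$, and equals $Y(1)$ for all $k\ge k_0$. This proves (1).

\medskip\noindent(2) By (1) we may assume $j+D\le N-1$. By \eqref{eq:rec}, $y_j=L(R)-(1+(-1)^j)z$. Since $j\le D$, we can write $R=\sum_{l=0}^Dr_lu^{D-l}v^l$ with $r_l=[u^{D-l}]R/v^{l+1}$. For $l\le D-j$ we have $r_l\ge\theta_j^{(l+1)}\ge0$. Every other index is of the form $D-l$ with $l\le j-1\le D-j$, and then
\[
|r_{D-l}|=\sum_{i\le l}\omega_i\binom{(N-2-D)+(l-i)}{l-i}\le\sum_{i\le j}\omega_i\binom{(N-2-l-j)+(j-i)}{j-i}=\theta_j^{(l+1)}\le r_l.
\]
So $r_l+r_{D-l}\ge0$ for every $l$, and symmetry gives $L(R)\ge(r_0+r_D)m_D\ge0$. This settles odd $j$. For even $j$, Lemma \ref{lem:theta} gives $r_0+r_D=\theta_j+\tau_0\ge\theta_{N-2}+\theta_{N-1}=\tau_{N-1}$. Hence $L(R)\ge\tau_{N-1}m_{N-1}\ge2z$.
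\end{proof}

\begin{theorem}\label{thm:euler}
Let $P$ be a normal Eulerian simplicial poset of rank $n+1$. If $3s(P)\le n-1$ or $n\le10$, then all coefficients of $\Phi_P$ are non-negative.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:LP}, $L_P$ is symmetric, admissible and $D$-positive for some $D$ with $3D\ge2n-5$. Indeed, take $D=n-2-s(P)$ in the first case and $D=\min\{5,n-1\}$ in the second. By Proposition \ref{prop:coef} we must show that $L_P(F_w)\ge0$ for all $w$.

Words ending in $d$ or $dc$ are covered by Proposition \ref{prop:d} and \eqref{eq:dc}. For words ending in $c^2$ we use induction on the number of letters $d$, starting from $c^n$. A non-empty stem has $N\le n-2$. So if Lemma \ref{lem:main}(1) does not apply, then $j\le n-D-2$. In that case $2j\le2n-2D-4\le D+1$, and Lemma \ref{lem:main}(2) applies.
\end{proof}

For an Eulerian poset $P$, the $\gamma$-numbers are defined by $\sum_ih_i(\Delta(\overline P))t^i=\sum_i\gamma_it^i(1+t)^{n-2i}$. They satisfy $\sum_i\gamma_it^i=\Phi_P(1,2t)$ \cite[Section 2.3]{Gal}. Define the \emph{type} of a word as the set of numbers $\lfloor|w_2|/2\rfloor$, over all its factorizations $w_1dw_2$. Its cardinality is the number of letters $d$.

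\begin{theorem}\label{thm:gamma}
Let $P$ be a normal Eulerian simplicial poset. For every $Q\subseteq\{0,\dots,\lfloor n/2\rfloor-1\}$, the coefficients in $\Phi_P$ of the words of type $Q$ have a non-negative sum. In particular, $\gamma_i(\Delta(\overline P))\ge0$ for all $i$.
\end{theorem}
\begin{proof}
Let $\ell(Q)$ be this sum divided by $n!$. We use induction on $|Q|$, the case $Q=\emptyset$ being clear. Let $k=2\min Q+1$ and $Q'=Q\setminus\{\min Q\}$. Summing \eqref{eq:rec} over the words $xc^N$ of type $Q'$ gives
\begin{equation}\label{eq:type}
\ell(Q)+2\ell(Q')=\sum_{xc^N\text{ of type }Q'}\frac{\av{xc^{N-1-k}}}{k!}\,m_k.
\end{equation}
If $k=1$, then all words of type $Q$ end in $d$ or $dc$, so $\ell(Q)\ge0$. If $Q'=\emptyset$, then $n!\,\ell(Q)=\binom nkm_k-2m_n\ge0$.

In the remaining case $k\ge3$, and we put $k'=2\min Q'+1\ge k+2$. By \eqref{eq:type} for $Q'$ and induction, $\ell(Q')\le\sum_w\av w\,m_{k'}/k'!$, where $wc^{k'+1}$ runs over the words of type $Q'\setminus\{\min Q'\}$. To each such $w$ we assign a word $xc^N$ of type $Q'$. If $w$ does not end in $c^2$, we take $wdc^{k'-1}$, and then $\av x\ge\av w/6$ by Lemma \ref{lem:words}. If $w=w'c$ ends in $c^2$, we take $w'dc^{k'}$, and then $\av x\ge\av w/2$. This assignment is injective. Since $k'\ge5$, the corresponding summand in \eqref{eq:type} satisfies in both cases
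\[
\tau_km_k\ge\tau_{N-1}m_{k'}=\frac{\av x\,m_{k'}}{(N-1)!}\ge\frac{2\av w\,m_{k'}}{k'!}.
\]
So the right side of \eqref{eq:type} is at least $2\ell(Q')$.
\end{proof}

\section{Non-negativity for semi-Eulerian posets}\label{sec:semi}

To pass to semi-Eulerian posets we need to control the Euler characteristic. For odd $n$ this amounts to estimating $E=L(1-u^n-v^n)$, because for $L=L_P$ we have
\begin{equation}\label{eq:E}
E=[c^{n-2}d]\Phi_P=f_{n-1}-\chi(P).
\end{equation}
The number $3$ in Theorem \ref{A} comes from the following identity. Write $p_k=u^k+v^k$.

\begin{lemma}\label{lem:identity}
For odd $\nu\ge1$, with the second term omitted if $\nu=1$,
\[
p_\nu=\frac\nu2\,p_{\nu-1}-\frac{\nu(\nu-1)}{12}\,p_{\nu-2}+\frac16\sum_{i+l=\nu-5}(-1)^l\binom{i+2}2\binom{l+2}2u^iv^l.
\]
\end{lemma}
\begin{proof}
For $\nu=1,3$ the sum is empty and the claim is immediate. Let $\nu\ge5$. Make the identity homogeneous with powers of $u+v$, and substitute $(u,v)=(1,-X)$. It becomes $A(X)-X^\nu A(1/X)=(1-X)^5C(X)$, where
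\[
A=1-\frac\nu2(1-X)+\frac{\nu(\nu-1)}{12}(1-X)^2,\qquad C=\frac16\sum_{l=0}^{\nu-5}\binom{\nu-l-3}2\binom{l+2}2X^l.
\]
The coefficient of $X^l$ in $A/(1-X)^5$ is $\frac1{12}\binom{l+2}2(\nu-l-3)(\nu-l-4)$. So the two sides agree modulo $X^{\nu-2}$. Both change sign when their $\nu+1$ coefficients are reversed, hence they are equal.
\end{proof}

\begin{proposition}\label{prop:E}
Let $n\ge5$ be odd, and let $L$ be admissible and $(n-5)$-positive. Then $0\le E\le nq_{n-1}$.
\end{proposition}
\begin{proof}
Put $q=q_{n-1}$, $\delta=L(u^{n-2}v)$ and $\varepsilon_i=L(u^iv^2)$. Summation by parts gives
\[
q=(n-2)\delta+\sum_{i=1}^{n-3}i\,\varepsilon_i,
\]
and all terms are non-negative. We have $1-p_n=1-p_{n-1}+uv\,p_{n-3}-u^2v^2p_{n-4}$. Lemma \ref{lem:identity} with $\nu=n-4$ therefore yields
\[
E=2q+2\delta-(n-4)\varepsilon_{n-3}+\frac{(n-4)(n-5)}6\,\varepsilon_{n-4}-\frac16\sum_{i+l=n-9}(-1)^l\binom{i+2}2\binom{l+2}2L(u^{i+2}v^{l+2}).
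\]
By Vandermonde's identity, $\binom{i+2}2\binom{l+2}2\le\binom{n-5}{i+2}$. So the last term, if present, has absolute value at most $\frac16L(1-p_{n-5})=q_{n-5}/3\le q/3$. It follows that
\[
2q-q-\frac q3\le E\le2q+\frac{2q}3+\frac{(n-5)q}6+\frac q3\le nq.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:semi}
If $P$ is a normal semi-Eulerian simplicial poset with $s(P)\le3$, then all coefficients of $\Phi_P$ are non-negative.
\end{theorem}
\begin{proof}
For even $n$ this follows from Theorem \ref{thm:euler}. Let $n\ge5$ be odd and $L=L_P$, so that Proposition \ref{prop:E} applies. Let $L'$ be the symmetric functional that agrees with $L$ in degrees less than $n$. It has $L'(u^n)=m_1-E/2$. We distinguish words by their endings.

\medskip\noindent{\sf Case 1:} Words $wd$. The polynomial $F_{wd}$ is invariant under $u\leftrightarrow v$, so its degree is even and less than $n$. Thus $L(F_{wd})=L'(F_{wd})$. By Proposition \ref{prop:E}, $L'$ satisfies the hypotheses of Proposition \ref{prop:d}, so this number is non-negative.

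\medskip\noindent{\sf Case 2:} Words $wdc$, with $e$ letters $d$ in total. By \eqref{eq:F} and induction, $n!\,[u^n]F_{wdc}$ is $0$ or $(-2)^e$. Applying \eqref{eq:dc} to $L'$, we see that $[wdc]\Phi_P$ equals $B(wd)m_1$ or $B(wd)m_1+(-2)^e\xi$, where $\xi=m_n-m_1+E/2$. By Proposition \ref{prop:E},
\[
-m_1\le\xi\le\Big(\frac n2-1\Big)q_{n-1}\le\frac{n-2}2\,m_1.
\]
So it suffices to have $B(wd)\ge2^{e-1}(n-2)$ for odd $e$, and $B(wd)\ge2^e$ for even $e$. For $e=1$ we have $B(c^{n-3}d)=n-2$. If $w=xc^\rho$ with a non-empty stem $x$, then in every degree Lemmas \ref{lem:mu} and \ref{lem:words} give
\[
B(wd)\ge\frac{|w|+3}3B(wc)\ge\frac{|w|+3}3B(xc)=\frac{(|w|+3)(|x|+2)}6B(x).
\]
The values of $B$ are positive integers, so $B(wd)\ge4$ for $e=2$. For $e\ge3$ we have $|x|\ge4$, and induction gives $B(wd)\ge(|w|+3)2^{e-1}$. This is enough, as $|w|+3=n$.

\medskip\noindent{\sf Case 3:} Words ending in $c^2$. We use induction on the number of letters $d$, with $D=\max\{n-5,\min\{5,n-1\}\}$. Lemma \ref{lem:main}(1) covers all $y_j$ with $j\ge2$, except possibly when $j=2$ and $N\ge8$, or $j=3$ and $N\ge11$. In these cases $\tau_j\ge3\tau_{j-1}$ by \eqref{eq:ratio}. Moreover $n\ge9$, and symmetry in degrees at most $7$ gives
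\[
3m_2-m_1=2m_3\ge0,\qquad3m_3-m_2=L(2u^7+7u^6v+7u^5v^2)\ge0.
\]
For the second identity, note that $3u^3-u^2$ has coefficients $2,7,8,2,-2,-1,0,0$ in the basis $u^{7-l}v^l$. Hence $y_j-y_{j-2}=\tau_jm_j-\tau_{j-1}m_{j-1}\ge0$, and $y_{j-2}\ge0$ by the first two cases.
\end{proof}

\section{Posets with negative coefficients}\label{sec:negative}

It remains to show that the hypotheses are needed. For normality this is easy.

\begin{example}\label{ex:normal}
Let $T_n$ consist of two $(n-1)$-simplices glued along their boundaries. We have $F_{d^2}=(uv+u^2v^2)/6$ and $F_{cd^2}=F_{d^2}/2$. The disjoint union of two copies of $T_4$ is Eulerian and Buchsbaum, and has $[d^2]\Phi=-4$. So connectedness, which is assumed in the proof in \cite{JSV}, is essential there. Two copies of $T_5$ glued at a vertex form a connected semi-Eulerian poset with $s(P)=0$ and $[cd^2]\Phi=-2$.
\end{example}

Our normal examples come from a variant of the encoding of pseudomanifolds by edge-colored graphs \cite{FGG}. Let $\Gamma=(V,\mathcal E)$ be a finite connected graph. Label each edge $e$ by a non-empty set of \emph{colors} $S_e\subseteq[n]$, so that adjacent edges have disjoint labels. For $F\subseteq[n]$ let $\Gamma_F$ be the spanning subgraph formed by the edges with $S_e\not\subseteq F$; we say that these edges \emph{survive}.

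Consider the pairs $(F,K)$, where $K$ is a component of $\Gamma_F$. Order them by $(F,K)\le(F',K')$ if $F\subseteq F'$ and $K\supseteq K'$. They are the faces of a simplicial poset $Y(\Gamma)$. Geometrically, there is one simplex on $[n]$ for each vertex of $\Gamma$, and an edge $e$ glues two of them along the ridges opposite to the colors in $S_e$.

Call $(F,K)$ \emph{saturated} if every color outside $F$ occurs at every vertex of $K$. The unsaturated faces form an order ideal. Let $P(\Gamma)$ consist of two copies of $Y(\Gamma)$ glued along this ideal. We always assume the following.
\begin{itemize}
\item[($*$)] The face $(\emptyset,\Gamma)$ is unsaturated, and so is every face $(F,K)$ for which $K$ contains a cycle.
\end{itemize}
Write $\beta$ for the cycle rank of a graph, and put $\eta_s=t^s(1+t)^{n-s}+t^{n-s}(1+t)^s$.

\begin{lemma}\label{lem:graph}
The simplicial poset $P(\Gamma)$ is normal, and
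\begin{equation}\label{eq:f}
f(t):=\sum_if_{i-1}t^i=(1-\beta(\Gamma))\,\eta_0+\sum_{e\in\mathcal E}\eta_{|S_e|}+\sum_{F\subseteq[n]}\beta(\Gamma_F)\,t^{|F|}.
\end{equation}
If $K$ is a tree, then the link of $(F,K)$ is a sphere. In general, this link has the Euler characteristic of a sphere of its dimension if and only if
\begin{equation}\label{eq:dual}
\sum_{H\supseteq F}(-1)^{n-|H|}\beta(K_H)=\beta(K).
\end{equation}
\end{lemma}
\begin{proof}
Let $(F,K)$ be saturated, so that $K$ is a tree. Looking at a leaf, we see that either $K$ is a vertex and $F=[n]$, or $K$ is a single edge $e$ with $\emptyset\ne[n]\setminus F\subseteq S_e$. In both cases the link is a sphere. Conversely, all such pairs are saturated faces. So their generating function is $|V|t^n+\sum_e\big(t^{n-|S_e|}(1+t)^{|S_e|}-t^n\big)$. The graph $\Gamma_F$ has $|V|-|\mathcal E|+\#\{e:S_e\subseteq F\}+\beta(\Gamma_F)$ components. Adding the two counts gives \eqref{eq:f}.

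The link of an unsaturated face $(F,K)$ is $P(K)$, with colors $[n]\setminus F$ and labels $S_e\setminus F$. These labels are proper subsets of the color set. Any two facets of $P(K)$ are connected through ridges, because $K$ is connected and some color is missing at some vertex. This proves normality. If $K$ is a tree, then attaching one leaf at a time shows that $Y(K)$ is a PL ball whose boundary consists of the unsaturated faces. So $P(K)$ is a sphere. Finally, \eqref{eq:dual} follows by evaluating \eqref{eq:f} for $K$ at $t=-1$.
\end{proof}

In both constructions, $\Gamma$ consists of disjoint cycles, each attached by a path to its own vertex of a further path, the \emph{spine}. Thus $\beta(\Gamma_F)$ is the number of surviving cycles.

\begin{theorem}\label{thm:neg1}
For every sufficiently large odd $n$ there is a normal semi-Eulerian simplicial poset $P$ of rank $n+1$ with $s(P)=4$ and $[c^{n-2}d]\Phi_P<0$.
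\end{theorem}
\begin{proof}
For $2\le r\le5$ and a map $\pi\colon[n]\to[r]$, form a cycle as follows. It has one edge labeled $\{i,i'\}$ for each pair $i\ne i'$ with $\pi(i)=\pi(i')$, and these edges alternate with auxiliary edges. Take $Ma_r$ cycles for each $r$, using all maps equally often. The positive rationals $a_r$ are chosen below, and $M$ is a sufficiently divisible positive integer. Attach each cycle to the spine by one edge. Label all edges not yet labeled by $6$-element sets. This can be done greedily, since all degrees are at most $3$.

If $|F|\ge6$, then no cycle survives. Hence ($*$) holds for large $n$, and $P=P(\Gamma)$ has $s(P)\le4$. If $|F|\le5$, then the cycle of $\pi$ survives exactly when $\pi$ is injective on $F$, and it then lies in the component of the spine. So $\beta(\Gamma_F)=M\varphi_{|F|}$, where
\[
\varphi_i=\sum_{r=2}^5a_r\,\frac{r(r-1)\cdots(r-i+1)}{r^i}.
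\]
Put $g(t)=\sum_i\binom ni\varphi_it^i$. Since $n$ is odd, \eqref{eq:dual} holds for all $F\ne\emptyset$ if and only if $g(t)+g(-1-t)$ is constant. We define $a_5,a_4,a_3,a_2$, in this order, by requiring
\[
g(t)=6t^5+15t^4+10t^3+\frac{40}n(2t^3+3t^2)+n\varphi_1t+\varphi_0.
\]
Then $g'$ is a polynomial in $t(1+t)$, so $g(t)+g(-1-t)$ is indeed constant. Solving the triangular system gives
\[
a_5\sim18750\,n^{-5},\qquad a_4\sim3840\,n^{-4},\qquad a_3\sim270\,n^{-3},\qquad a_2\sim120\,n^{-3}.
\]
So all $a_r$ are positive for large $n$, and $P$ is semi-Eulerian. Also $\varphi_0=\varphi_1=O(n^{-3})$.

Each cycle has fewer than $n^2$ vertices, so $f_{n-1}=2|V|\le2n^2M\varphi_0=O(M/n)$. On the other hand, \eqref{eq:f} at $t=-1$ gives
\[
\chi(P)=2-M\big(\varphi_0+g(-1)\big)=2+M\big(1-O(1/n)\big).
\]
By \eqref{eq:E}, the coefficient of $c^{n-2}d$ is negative for large $n$. Theorem \ref{thm:semi} now forces $s(P)=4$.
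\end{proof}

In the Eulerian case we obtain the multiplicities of the cycles from a duality argument.

\begin{theorem}\label{thm:neg2}
Let $n$ be even and sufficiently large, and let $j$ be an odd integer with $|j-2n/5|\le1$. There is a normal Eulerian simplicial poset $P$ of rank $n+1$ with $[c^{n-2-j}dc^j]\Phi_P<0$.
\end{theorem}
\begin{proof}
Suppose that this fails for arbitrarily large $n$. Put $r=n-j$, and define $\lambda(G)=\sum_{i\ge r}(-1)^{i-r}[t^i]G$ for $G\in\mathbb R[t]_{\le n}$. By \eqref{eq:rec} for the empty stem, the coefficient in question is $\lambda(f)$. Since an alternating tail of a row of binomial coefficients is, up to sign, an entry of the previous row,
\begin{equation}\label{eq:lambda}
\big|\lambda\big(t^s(1+t)^{s'}\big)\big|\le\binom{n-q}j\qquad\text{if }q\le\min\{s,r\}\text{ and }s+s'\le n.
\end{equation}
Call a polynomial $G$ \emph{invariant} if $G(-1-t)=G(t)$.

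\medskip\noindent{\sf Step 1: The cycles.} Let $p=2\lceil\sqrt n\rceil$, and let $\bar q$ be the largest multiple of $p-1$ not exceeding $n/4$. Call the colors $1,2,3$ \emph{special}. For each $q\in\{0,\bar q\}$ choose a partition $[n]=S\sqcup A_1\sqcup A_2\sqcup A_3$ with $|S|=q$ and $i\in A_i$, and with the $A_i$ as equal in size as possible. Inside each $A_i\setminus\{i\}$ choose as many disjoint $p$-element \emph{blocks} as possible. The total number $R$ of blocks satisfies $R(p-2)=n-q-O(\sqrt n)$.

For $\alpha=(q;i_1,\dots,i_R)$ with $0\le i_l\le p-1$, let $\Sigma_\alpha$ be the following simplicial complex on $[n]\setminus S$. Its faces have at most $i_l$ elements in the $l$-th block and none outside the blocks. Form a cycle whose labels are $A_1,A_2,A_3$, in this order, followed by the sets $S\cup T$ for the minimal non-faces $T$ of $\Sigma_\alpha$. Each label meets only one of the $A_i$. So whenever two consecutive labels intersect, we can insert between them an edge labeled by a suitable $A_i$. The resulting cycle $C_\alpha$ has $e^{o(n)}$ edges. The sets $F$ for which it survives form the disjoint union of
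\[
\Omega=\{F:F\text{ contains none of }S,A_1,A_2,A_3\}\qquad\text{and}\qquad\Omega_\alpha=\{S\cup F':F'\in\Sigma_\alpha\}.
\]
The generating function of $\Omega_\alpha$ is
\[
G_\alpha=t^q\prod_{l=1}^Rg_{i_l},\qquad\text{where}\quad g_i=\sum_{k\le i}\binom pkt^k.
\]

\noindent{\sf Step 2: Assembling the cycles.} Let $x_\alpha$ be non-negative integers, not all zero, such that $\sum x_\alpha G_\alpha$ is invariant. Take $x_\alpha$ copies of the image of $C_\alpha$ under each permutation of the non-special colors. Choose disjoint sets $H_1,H_2,H_3$ of size $\lceil n/4\rceil$ with $i\in H_i$, and label the spine alternately by $H_1$ and $H_2$. Attach each cycle, at the vertex between its first two edges, by a path labeled $A_3,H',H_3$. Here $H'$ has size $\lceil n/4\rceil$, contains the color $1$, and avoids $A_3\cup H_3$. If a cycle survives, then some color of its set $A_1$ lies outside $F$. This color is missing at the vertex between its second and third edges. So ($*$) holds.

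We check \eqref{eq:dual}. The indicator function of $\Omega$ satisfies $\sum_{H\supseteq F}(-1)^{n-|H|}1_\Omega(H)=1_\Omega(F)$, since the sum factors over the four parts and each part contributes a sign $-1$. So only the families $\Omega_\alpha$ and their images matter. They contribute nothing if $F$ contains a special color. Otherwise all edges outside the cycles survive, so all surviving cycles lie in one component. By symmetry in the non-special colors, \eqref{eq:dual} then amounts to the invariance of $\sum x_\alpha G_\alpha$. Thus $P(\Gamma)$ is normal and Eulerian.

Now consider \eqref{eq:f}. The generating function of $\Omega$, minus $\eta_0$, is a sum of $14$ terms $\pm t^s(1+t)^{n-s}$ with $s\ge q$. The labels on a cycle, on its attaching path and on the spine all have sizes between $q$ and $n-q$. Hence \eqref{eq:lambda} gives
\[
0\le\lambda(f)\le\lambda(\eta_0)+(n-3)!\sum_\alpha x_\alpha\big(\lambda(G_\alpha)+\kappa_q\big),
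\]
where $q$ is the first entry of $\alpha$, and $\kappa_q=e^{o(n)}\binom{n-q}j$ is an integer depending only on $n$ and $q$. Scaling the $x_\alpha$ shows that the last sum is non-negative. By Farkas' lemma, there is a linear form $\Lambda$ on $\mathbb R[t]_{\le n}$ that agrees with $\lambda$ on invariant polynomials and satisfies
\begin{equation}\label{eq:farkas}
\Lambda(G_\alpha)\ge-\kappa_q\qquad\text{for all }\alpha.
\end{equation}

\noindent{\sf Step 3: Two-sided bounds for $\Lambda$.} We have $(1+t)^{p-1}=\frac1p(g_0+\dots+g_{p-1})$. Replacing $g_{p-1}$ by $g_{p-2}$ in this sum gives the invariant polynomial $(1+t)^{p-1}-t^{p-1}$. So the invariant polynomial
\[
G^*=t^q(1+t)^q\big((1+t)^{p-1}-t^{p-1}\big)^{R-q/(p-1)}
\]
is a convex combination of the $G_\alpha$ with this $q$. Each $\alpha$ with all $i_l\le p-2$ has weight at least $p^{-R}=e^{-o(n)}$. By \eqref{eq:lambda}, $\Lambda(G^*)=\lambda(G^*)\le2^R\binom{n-q}j$. Together with \eqref{eq:farkas}, this yields $|\Lambda(G_\alpha)|\le e^{o(n)}\binom{n-q}j$ for these $\alpha$.

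Next write $\binom pit^i=g_i-g_{i-1}$ in each block, and sum over the tuples $(i_l)$ with a given sum $i$. By Vandermonde's identity we get $\binom{R(p-2)}i|\Lambda(t^{q+i})|\le e^{o(n)}\binom{n-q}j$. Choose an even $\nu=n-O(\sqrt n)$ with $\nu\le q+R(p-2)$ for both values of $q$, and put $J=\nu-r$. Then
\begin{equation}\label{eq:Lambda}
|\Lambda(t^{\nu-k})|\le e^{o(n)}\binom{\nu-q}J\Big/\binom{\nu-q}k\qquad\text{for }q\in\{0,\bar q\}\text{ and }0\le k\le\nu-q.
\end{equation}

\noindent{\sf Step 4: The contradiction.} Apply $\Lambda-\lambda$ in the variable $t$ to define
\[
Z(u)=\sum_kZ_ku^k=(\Lambda-\lambda)\big((t+u)^\nu\big)\Big/\binom\nu J.
\]
The polynomial $(t+u)^\nu+(t+1-u)^\nu$ is invariant, so $Z(u)=-Z(1-u)$. Note that $\lambda(t^{\nu-k})$ is $\pm1$ for $k\le J$ and $0$ otherwise. Also $J/\nu\to2/5$ and $\bar q/\nu\to1/4$. So for $k<J$ both $\frac{\nu-\bar q-k}{\nu-k}$ and $\frac{k+1}{\nu-k}$ are at most $4/5$. Using \eqref{eq:Lambda} with $q=\bar q$ for $k\le J$, and with $q=0$ for $k>J$, we obtain
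\[
|Z_k|\le e^{o(n)}(4/5)^{J-k}\quad(k\le J),\qquad\qquad|Z_k|\le e^{o(n)}\quad(k>J).
\]
Thus $|Z(u)/u^J|\le e^{o(n)}$ on the complex annulus $4/5\le|u|\le1$, and $|Z(u)|\le e^{o(n)}(4/5)^J$ for $|u|\le4/5$. Since $Z(u)=-Z(1-u)$, the latter bound also holds on the arc of the unit circle where $|1-u|\le4/5$.

The harmonic measure of this arc in the annulus is bounded below by a positive constant on the circle $|u|=9/10$. As $\log|Z(u)/u^J|$ is subharmonic, there is an absolute constant $\epsilon>0$ such that $|Z(u)/u^J|\le e^{-\epsilon n}$ on that circle for large $n$. Cauchy's estimate gives $|Z_k|\le e^{-\epsilon n}$ for all $k\le J$.

Take $k=J-\lfloor\delta n\rfloor$ with $\delta=\min\{\epsilon,1/100\}$. Then $k\ge(0.39-o(1))n$, while $(\nu-\bar q)/2=(0.375+o(1))n$. So \eqref{eq:Lambda} with $q=\bar q$ shows that $\Lambda(t^{\nu-k})\to0$. Since $\lambda(t^{\nu-k})=\pm1$, for large $n$ we get
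\[
|Z_k|\ge\frac12\binom\nu k\Big/\binom\nu J\ge2^{-\delta n-1}>e^{-\epsilon n},
\]
a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{thm:gamma}, the order complexes of the posets in Theorem \ref{thm:neg2} still have non-negative $\gamma$-vectors. So Theorem \ref{C} cannot be deduced from non-negativity of the $cd$-index, as it is in the Buchsbaum case.
\end{remark}

\end{document}
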